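\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{quest}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Fair partitions of convex bodies]{Fair partitions of convex bodies into any large number of pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every dimension $d$ there is a number $n_0(d)$ such that every convex body in $\R^d$ can be dissected, for every $n\ge n_0(d)$, into $n$ convex pieces that agree in volume, surface area, mean width and all other intrinsic volumes. For $d\ge3$ this version of a problem of Nandakumar and Ramana Rao had been solved only for prime powers $n$. The construction also gives tilings of $\R^d$ by pairwise incongruent convex polytopes with the same intrinsic volumes.
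\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main results}

It is easy to cut a convex set into convex pieces of equal size. It is much harder if size is measured in several ways at once. Nandakumar and Ramana Rao \cite{nr} asked whether every plane convex body can be dissected into $n$ convex pieces of equal area and equal perimeter. In $\R^d$ the role of these two quantities is played by the intrinsic volumes $V_1,\ldots,V_d$. In $\R^3$ they are, up to constant factors, mean width, surface area and volume.

\begin{quest}\label{q:body}
Given $d$ and $n$, can every convex body in $\R^d$ be dissected into $n$ convex pieces with the same intrinsic volumes?
\end{quest}

B\'ar\'any, Blagojevi\'c and Sz\H{u}cs \cite{bbs} settled the case $d=2$, $n=3$. Karasev, Hubard and Aronov \cite{kha} and Blagojevi\'c and Ziegler \cite{bz} gave a positive answer in all dimensions when $n$ is a prime power, even with arbitrary continuous functionals in place of $V_1,\ldots,V_{d-1}$. Their proofs rest on a theorem of Borsuk--Ulam type that fails for all other $n$ \cite{bz}; see also \cite{bs}. Akopyan, Avvakumov and Karasev \cite{aak} then solved the planar problem for all $n$. In $\R^d$ their method equalizes $d-1$ measures and one further functional, so it handles the volume together with one other intrinsic volume. They also explain the difficulty of adding a second one. To our knowledge, for $d\ge3$ Question~\ref{q:body} has been open for every $n>1$ that is not a prime power.

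We answer it for all but finitely many $n$ in each dimension. The first step is an approximate dissection into congruent pieces.

\begin{thm}\label{thm:boxes}
For every $d\ge2$ and $\delta\in(0,1)$ there is a number $N$ with the following property. Every convex body in $\R^d$ can be dissected into at most $N$ convex pieces $P_i$ such that $(1-\delta)B_i\subseteq P_i\subseteq(1+\delta)B_i$, where the $B_i$ are mutually congruent rectangular boxes, scaled about their centres.
\end{thm}

Cutting such almost-boxes further leads to the main result.

\begin{thm}\label{thm:main}
For every $d\ge2$ there is a number $n_0(d)$ such that, for every $n\ge n_0(d)$, every convex body $K\subseteq\R^d$ can be dissected into convex bodies $K_1,\ldots,K_n$ with
\[
V_k(K_1)=\ldots=V_k(K_n)\quad\text{for all }k=1,\ldots,d.
\]
The pieces can be chosen with diameters at most $C(d)\,n^{-1/d}\diam K$.
\end{thm}

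The threshold does not depend on $K$, which may be non-smooth and arbitrarily thin. The only topological tool in the proof is Brouwer's fixed point theorem.

Nandakumar also asked for a tiling of the plane by pairwise incongruent triangles of equal area and equal perimeter. Kupavskii, Pach and Tardos \cite{kpt} proved that none exists. Frettl\"oh and Richter found such tilings by convex quadrangles \cite{fr1} and by convex pentagons \cite{fr2}. Their results suggest a second question.

\begin{quest}\label{q:space}
Can $\R^d$, $d\ge3$, be tiled by pairwise incongruent convex polytopes with the same intrinsic volumes?
\end{quest}

Our construction leaves enough freedom to answer it.

\begin{thm}\label{thm:space}
For every $d\ge3$ there is a tiling of $\R^d$ by pairwise incongruent convex polytopes that agree in all intrinsic volumes.
\end{thm}

Section~\ref{sec:boxes} proves Theorem~\ref{thm:boxes} in a sharper form. Section~\ref{sec:fair} subdivides almost-boxes and deduces Theorems~\ref{thm:main} and~\ref{thm:space}. The plan of building a nearly regular dissection first, and then splitting each of its tiles into pieces with prescribed measurements, is taken from \cite{fr1,fr2}. It goes back to the method of ``tiling a tile'' in \cite{f}.

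\subsection{Notation}

A \emph{convex body} is a compact convex set with non-empty interior. A \emph{dissection} or \emph{tiling} of a set is a family of convex bodies with disjoint interiors whose union is that set. We call it \emph{fair} if its members agree in all intrinsic volumes. These are normalized so that $V_k$ is the $k$-dimensional volume on $k$-dimensional sets. For standard facts on convex bodies, including John's theorem and Kubota's formula, see \cite{s}.

A \emph{box of size $(b_1,\ldots,b_d)$} is a congruent copy of $[0,b_1]\times\ldots\times[0,b_d]$. For a box $B$, the set $\lambda B$ is obtained by scaling about the centre of $B$. A convex body $P$ is \emph{$\delta$-close} to $B$ if $(1-\delta)B\subseteq P\subseteq(1+\delta)B$.

The letters $c$ and $C$ stand for positive constants that depend only on $d$ and may change from one occurrence to the next. The constants in $O(\cdot)$ also depend only on $d$, and $f\asymp g$ means $cg\le f\le Cg$.

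\section{Dissections of convex bodies into almost congruent boxes}\label{sec:boxes}

We cut the body into thin plates. Each plate is almost a prism, and its base is dissected by induction on the dimension. This gives columns, which are then sliced into almost-boxes. To obtain bounds that are uniform in $K$, all plates must be transversal to the direction in which $K$ is thinnest. This causes trouble at the top and at the bottom of $K$. We place the trouble at points where the boundary is almost flat (Lemma~\ref{lem:flat}), so that only small simplices need special treatment (Lemma~\ref{lem:plates}). All cuts are adjusted so that the pieces have integer mass with respect to a given measure.

By John's theorem there is an ellipsoid $E$, centred at the origin of a suitable Cartesian coordinate system, such that $E\subseteq K\subseteq dE$. We may assume that its semi-axes $\sigma_1\ge\ldots\ge\sigma_d$ lie on the coordinate axes. Dividing the $k$th coordinate by $\sigma_k$ gives \emph{normalized coordinates}, in which $E$ is the unit ball.

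In this section distances, balls, gradients, volumes and densities refer to normalized coordinates, unless they are called \emph{true}. Boxes and their sizes always refer to the true metric. The \emph{depth} of a point in a convex body is its distance from the boundary. An \emph{admissible measure} on $K$ is a measure with bounded density and integer total mass, extended by zero outside $K$.

\begin{prop}\label{prop:boxes}
For every $d\ge1$ there is $\delta_d>0$ such that, for all $\delta\in(0,\delta_d]$ and $\theta>0$, there is $a_0=a_0(d,\delta,\theta)>0$ with the following property. Let $K\subseteq\R^d$ be as above, let $M\ge10$, and let $a_1,\ldots,a_d>0$ satisfy
\[
a_1\le a_0,\qquad \theta\le a_{k+1}/a_k\le\delta^2\quad(1\le k<d).
\]
Put $b_k=\sigma_ka_k$. Let $\mu$ be an admissible measure on $K$ whose density is at least $M/(a_1\cdots a_d)$ at all points of depth at least $\delta a_d$. Then $K$ has a finite dissection into convex bodies $P$ of integer mass, each of which is $O(\delta)$-close to a box $B_P$ such that
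\begin{itemize}
\item[(i)] $B_P$ has size $(b_1,\ldots,b_{d-1},b_P)$ with $|b_P/b_d-1|\le2/M$,
\item[(ii)] $B_P$ contains a ball of radius $ca_d$ and has diameter $O(a_1)$.
\end{itemize}
\end{prop}

In true terms, the lower bound on the density is $M/(b_1\cdots b_d)$.

For the next three lemmas let $d\ge2$, and write points as $(x,z)\in\R^{d-1}\times\R$. Then $K$ is described by $-g_-(x)\le z\le g_+(x)$ with concave functions $g_\pm$. These take values in $[0,d]$ for $|x|\le1$. Hence their supergradients have norm at most $2d$ for $|x|\le\frac12$, and there we also have $g_\pm\ge\frac12$.

\begin{lem}\label{lem:flat}
For every $\eta>0$ there is $\rho\in(0,\frac18)$, independent of $K$, with the following property. There is a point $x^0$ with $|x^0|\le\frac18$ such that any two supergradients of $g_+$ at points within distance $\rho$ of $x^0$ differ by at most $\eta$, and the same holds for $g_-$.
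\end{lem}

\begin{proof}
Suppose that the claim fails for $\rho=1/i$ and bodies $K^i$, $i\to\infty$. Along a subsequence, the functions $g^i_\pm$ converge uniformly on $\{|x|\le\frac12\}$ to concave functions. Choose $x^0$ with $|x^0|\le\frac18$ at which both limits are differentiable. If $x^i\to x^0$ and $p^i$ is a supergradient of $g^i_\pm$ at $x^i$, then every accumulation point of $(p^i)$ is a supergradient of the limit at $x^0$, and so equals its gradient. Thus $x^0$ has the required property for $K^i$ when $i$ is large, a contradiction.
\end{proof}

An \emph{$(r,\tau)$-plate} is a set
\[
S=\{(x,z)\in Z\mid h(x)\le z\le h'(x)\},
\]
where
\begin{itemize}
\item $h$ and $h'$ are affine functions with $|\nabla h|=O(1)$,
\item $Z$ is a convex body of diameter $O(r)$, and some point $o$ on the graph of $h$ has depth at least $cr$ in $Z$,
\item $h'(x)-h(x)\asymp\tau$ for all $(x,z)\in Z$.
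\end{itemize}
The implied constants are those produced by the next lemma. The last two conditions give $|\nabla(h'-h)|=O(\tau/r)$.

\begin{lem}\label{lem:plates}
There are $c_0,C_0>0$, depending only on $d$, such that for every $\eta>0$ there is $s_0=s_0(d,\eta)>0$ with the following property. Let
\[
0<s\le s_0,\qquad \tau\le c_0s,\qquad \eta s\le\gamma\le c_0\tau,
\]
and let $\mu$ be an admissible measure on $K$ with density at least $C_0/(\tau s^{d-1})$ at all points of depth at least $\gamma$. Then $K$ is covered by finitely many non-overlapping $(r,\tau)$-plates of integer mass, where $r\in[s,1]$ depends on the plate. Every point of depth at least $\gamma$ in one of the plates belongs to $K$.
\end{lem}

\begin{proof}
We repeatedly use the intermediate value theorem in the following form: if a moving cut sweeps mass at least $1$, then in some position it splits off an integer mass.

\emph{Step 1. Reduction to an orthant.} Apply Lemma~\ref{lem:flat} with $\eta'=c\eta$, where $c$ is small. Cut $K$ by a hyperplane $x_1=\text{const}$, then each part by a hyperplane $x_2=\text{const}$, and so on up to $x_{d-1}$. Take every constant within $\rho/(2d)$ of the corresponding coordinate of $x^0$. Within this range each cut sweeps a region of volume at least $c\rho$ and of depth at least $\frac12$ in $K$. For small $s_0$ we can therefore give all parts integer mass.

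We treat each of the $2^{d-1}$ parts $W$ inside its own orthant. After a translation and reflections of the $x$-coordinates, $W=\{(x,z)\in K\mid x\ge0\}$, and the new origin is within $\rho/2$ of $x^0$. Let $p$ be a supergradient of $g_+$ at $0$. Then $|p|\le2d$ and
\begin{equation}\label{eq:flat}
g_+(0)+p\cdot x-\eta'|x|\le g_+(x)\le g_+(0)+p\cdot x,
\end{equation}
where the first inequality holds for $|x|\le\rho/2$ and the second one everywhere. The same applies to $g_-$.

\emph{Step 2. The main part of $W$.} Put $G=g_+(0)+g_-(0)\in[1,2d]$, $\ell(x)=x_1+\ldots+x_{d-1}$ and
\[
h_t(x)=g_+(0)-tG+4d(1-2t)\ell(x),\qquad0\le t\le1,
\]
see Figure~\ref{fig:pencil}. The body $W$ lies between the graphs of $h_1$ and $h_0$. For $t<t'$ we have
\[
h_t-h_{t'}=(t'-t)(G+8d\ell)\asymp t'-t\quad\text{on }W.
\]
Replacing $z$ by $-z$ and $t$ by $1-t$ exchanges the roles of $g_+$ and $g_-$.

\begin{figure}[ht]
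\begin{center}
\begin{tikzpicture}[scale=1]
\fill[lightgray] (0,1.4)--(0,2)--(.643,2)--cycle (0,-1.4)--(0,-2)--(.643,-2)--cycle;
\draw (0,1.4)--(0,2)--(.643,2)--cycle (0,-1.4)--(0,-2)--(.643,-2)--cycle;
\draw[thick] (0,-2) arc (-90:90:2)--cycle;
\begin{scope}
\clip (0,-2) arc (-90:90:2)--cycle;
\foreach \t in {-6,...,6} {\draw (-1.5,0)--(3,.6*\t);}
\end{scope}
\draw[dashed] (0,1.4)--(-1.5,0)--(0,-1.4);
\draw (0,1.8) node[left] {$\Sigma$};
\end{tikzpicture}
\end{center}
\caption{A schematic view of $W$. The graphs of the functions $h_t$ cut it into plates and two tips. Each tip almost fills a small simplex.\label{fig:pencil}}
\end{figure}

For $0<t\le\frac18$, the part of $W$ above the graph of $h_t$ is contained in
\[
\Sigma(t)=\{(x,z)\mid x\ge0,\ h_t(x)\le z\le g_+(0)+p\cdot x\}.
\]
The two bounds for $z$ differ by $tG-\sum_i(4d(1-2t)-p_i)x_i$, and the coefficients in this sum lie in $[d,6d]$. So $\Sigma(t)$ is a simplex whose diameter and inradius are $\asymp t$.

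Let $0<t\le\frac12$, and let $o_t$ be the point of the graph of $h_t$ over $x=c_1t(1,\ldots,1)$. Its vertical distances from the graphs of $g_+$ and $-g_-$ are $tG+O(c_1t)$ and $(1-t)G+O(c_1t)$. For a small constant $c_1$ it thus has depth at least $ct$ in $W$. It also lies at least $t$ above the graph of $h_{2t}$.

By this and by symmetry, increasing $t$ by $\tau$ within $[s,1-s]$ sweeps a region of volume at least $c\tau s^{d-1}$ and of depth at least $\gamma$. Its mass is at least $1$ if $C_0$ is large. So there are $t_0<\ldots<t_N$ with
\[
t_0,\ 1-t_N\in[s,2s],\qquad t_i-t_{i-1}\in[\tau,3\tau],
\]
such that the graphs of the $h_{t_i}$ cut $W$ into parts of integer mass. The part between $t_{i-1}$ and $t=t_i$ is an $(r,\tau)$-plate with $r=\min\{t,1-t\}$. Indeed, if $r\ge\frac1{16}$ we take $Z=W$. If $t<\frac1{16}$ we take $Z=W\cap\Sigma(2t)$, and the case $t>\frac{15}{16}$ is symmetric.

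\emph{Step 3. Splitting a tip into $d+1$ parts.} By symmetry it suffices to treat the upper tip $K\cap\Sigma$, where $\Sigma=\Sigma(t_0)$. We dissect all of $\Sigma$ into plates. Since $|x|=O(s)$ on $\Sigma$, inequality \eqref{eq:flat} shows that points of depth at least $\gamma\ge\eta s$ in $\Sigma$ belong to $K$. This gives the last claim of the lemma. It also shows that the density bound holds at depth at least $2\gamma$ in $\Sigma$.

Let $\lambda_0,\ldots,\lambda_d$ be the barycentric coordinates of $\Sigma$. For $\omega\in\R^{d+1}$ put $f_i=e^{\omega_i}\lambda_i$. The polytopes
\[
\Sigma_i(\omega)=\{0\le f_j\le f_i\text{ for all }j\},\qquad i=0,\ldots,d,
\]
dissect $\Sigma$. Each $\Sigma_i(0)$ has mass greater than $1$. Choose positive integers $n_i$ with sum $\mu(\Sigma)$ and $|n_i-\mu(\Sigma_i(0))|<1$. As in the usual variational argument for power diagrams \cite{aha}, consider
\[
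\omega\mapsto\int_\Sigma\max_i(\omega_i+\log\lambda_i)\,d\mu-\sum_in_i\omega_i.
\]
This function does not change when a constant is added to all $\omega_i$. On $\{\max_i\omega_i=0\}$ the integral is bounded, so the function tends to infinity with $|\omega|$. Hence it has a minimum. Its partial derivatives are $\mu(\Sigma_i(\omega))-n_i$, so $\mu(\Sigma_i(\omega))=n_i$ at the minimum.

We claim that there $\max\omega_i-\min\omega_i\le d$. Otherwise there is a proper non-empty index set $I$ with $\omega_i\ge\omega_j+1$ for all $i\in I$, $j\notin I$. Then $\bigcup_{i\in I}\Sigma_i(\omega)$ contains $\bigcup_{i\in I}\Sigma_i(0)$ and, in addition, the set
\[
\Big\{\max_{i\in I}\lambda_i<\max_{j\notin I}\lambda_j<2\max_{i\in I}\lambda_i\Big\}\cap\Sigma.
\]
This set contains a ball of radius $cs$ at depth at least $cs$ in $\Sigma$, so its mass exceeds $d$. This contradicts the choice of the $n_i$. We may thus assume $\omega\in[-d,0]^{d+1}$.

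\emph{Step 4. Cutting $\Sigma_i=\Sigma_i(\omega)$ into plates.} We have $f_i\asymp1$ on $\Sigma_i$ and $|\nabla f_j|=O(1/s)$ for all $j$. The projective map $(f_j/f_i)_{j\ne i}$ takes $\Sigma_i$ onto the unit cube. On a fixed neighbourhood of the cube, its inverse multiplies distances by factors $\asymp s$.

The numbers $\partial_z\lambda_j$ have sum zero, and one of them has absolute value at least $c/s$. So there is $j\ne i$ with $|\partial_zf_j|\ge c/s$ and $\partial_zf_i\cdot\partial_zf_j\le0$. Then $|\partial_z(f_j-tf_i)|\asymp1/s$ for $0\le t\le1$. Hence the hyperplane $f_j=tf_i$ is the graph of an affine function $k_t$ with $|\nabla k_t|=O(1)$, and
\begin{equation}\label{eq:gap}
|k_t(x)-k_{t'}(x)|=\frac{|t-t'|\,|f_i(x,k_t(x))|}{|\partial_z(f_j-t'f_i)|}.
\end{equation}
For a small constant $c_2$ put
\[
Z_t=\{|f_j-tf_i|\le c_2f_i,\ 0\le f_l\le f_i\text{ for }l\ne i,j\}.
\]
This body has diameter $O(s)$ and contains a ball of radius $cs$ centred on the graph of $k_t$. Its points are within vertical distance $O(c_2s)$ of that graph. So $f_i(x,k_t(x))\asymp1$ for $(x,z)\in Z_t$, and \eqref{eq:gap} is $\asymp s|t-t'|$ there.

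As in Step~2, we can choose values of $t$ from $0$ to $1$ with gaps $\asymp\tau/s$ whose hyperplanes cut $\Sigma_i$ into parts of integer mass. These parts are $(s,\tau)$-plates.
\end{proof}

Next we show that a plate is almost a right prism in the true metric.

\begin{lem}\label{lem:prism}
Let $S$ be an $(r,\tau)$-plate, where $\tau/r$ is smaller than a suitable constant. Let $H$ be the graph of $h$, and let $\nu$ be the upward true normal of $H$ of true length $\sigma_d$. Write points as $y+u\nu$ with $y\in H$, $u\in\R$, and let $L\subseteq H$ be the projection of $S$ along $\nu$.
\begin{itemize}
\item[(a)] The coordinates $(y,u)$ distort distances by factors $\asymp1$.
\item[(b)] Apply John's theorem to $L$ in $H$. The true semi-axes of the ellipsoid satisfy $\sigma_k'\asymp r\sigma_k$ for $k<d$. Passing to the normalized coordinates of $L$ multiplies distances in $H$ by factors $\asymp1/r$.
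\item[(c)] There is an affine function $T$ on $H$ with $|\nabla T|=O(\tau/r)$ and $T\asymp\tau$ on $L$ such that $S=\{y+u\nu\in Z\mid0\le u\le T(y)\}$.
\item[(d)] There is a constant $C_1$ such that, if $y$ has depth at least $C_1\tau$ in $L$ and $0\le u\le T(y)$, then $y+u\nu$ lies in $S$ at depth at least $c\min\{u,T(y)-u\}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $q=\nabla h$ and $\kappa=\big(1+\sum_{k<d}q_k^2\sigma_d^2/\sigma_k^2\big)^{1/2}$. Then
\[
\nu=\kappa^{-1}\big(-q_1\sigma_d^2/\sigma_1^2,\ldots,-q_{d-1}\sigma_d^2/\sigma_{d-1}^2,\,1\big).
\]
Since $\sigma_d\le\sigma_k$, we have $\kappa\asymp1$ and $|\nu|\asymp1$. The claim follows because $z-h(x)=\kappa u$.

(b) The set $L$ contains $Z\cap H$, so its inradius and its diameter are $\asymp r$. The same then holds for its John ellipsoid, which proves the second claim. A vector $(x,q\cdot x)$ parallel to $H$ has length $\asymp|x|$, and its true squared length is
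\[
\sum_{k<d}\sigma_k^2x_k^2+\sigma_d^2(q\cdot x)^2\asymp\sum_{k<d}\sigma_k^2x_k^2.
\]
The first claim now follows from the min-max principle for quadratic forms.

(c) Regard $D=h'-h$ as a function on $\R^d$. The condition $z\le h'(x)$ is equivalent to $u\le T(y):=D(y)/(\kappa-\partial_\nu D)$, and $\partial_\nu D=O(\tau/r)$. For $y+u\nu\in S$ we have $u=O(\tau)$, so $D(y)=D(y+u\nu)+O(\tau^2/r)\asymp\tau$.

(d) Put $\alpha=cC_1\tau/r$ with a small constant $c$. Since $\diam L=O(r)$, the point $y^*=o+(y-o)/(1-\alpha)$ lies in $L$. So $y^*+u^*\nu\in Z$ for some $u^*=O(\tau)$. By convexity,
\[
y+(1-\alpha)u^*\nu=(1-\alpha)(y^*+u^*\nu)+\alpha o
\]
has depth at least $cC_1\tau$ in $Z$. If $C_1$ is large, all points $y+u\nu$ with $0\le u\le T(y)$ therefore have depth at least $\tau$ in $Z$. Now use (a) and (c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:boxes}]
We use induction on $d$. For $d=1$ take $a_0=\delta$. Divide $K=[-1,1]$ into $\lfloor2/a_1\rfloor$ equal intervals, which have length $a_1(1+O(\delta))$. Then move each inner division point to the right by at most $a_1/M$, so that the mass on its left becomes an integer.

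Let $d\ge2$. A number $\eps=\eps(d,\delta,\theta)\in(0,\delta^2]$ will be fixed in Step~2.

\emph{Step 1. Plates.} Put
\[
s=a_1/\eps,\qquad\tau=a_d/\delta,\qquad\gamma=\delta a_d,\qquad\eta=\delta\theta^{d-1}\eps,\qquad a_0=\eps s_0(d,\eta).
\]
Then $\tau\le\delta a_{d-1}\le\delta s$, $\eta s\le\gamma=\delta^2\tau$ and $M/(a_1\cdots a_d)\ge\delta^{-1}/(\tau s^{d-1})$. So Lemmas~\ref{lem:plates} and~\ref{lem:prism} apply if $\delta_d$ is small. It suffices to dissect $K\cap S$ for each of the plates $S$. Points of depth at least $2\gamma$ in $S$ have depth at least $\gamma$ in $K$, so the density bound holds at these points.

\emph{Step 2. Dissecting the base.} Let $\mu'$ be the image of $\mu|_S$ under the projection onto $L$. It is admissible. By Lemma~\ref{lem:prism}(d), its true density at points of depth at least $C_1\tau$ in $L$ is at least
\[
c\tau\sigma_d\,\frac{M}{b_1\cdots b_d}\ge\frac{M'}{b_1\cdots b_{d-1}},\qquad\text{where }M'=\frac c\delta.
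\]
We apply the induction hypothesis to $L$, $\mu'$ and $M'$, with
\[
a_k'=b_k/\sigma_k'\asymp a_k/r,\qquad\delta'=C_2\delta,\qquad\theta'=c\theta.
\]
For a large constant $C_2$ the ratios $a'_{k+1}/a'_k$ lie in $[\theta',\delta'^2]$. Moreover, depth at least $\delta'a'_{d-1}$ in the normalized coordinates of $L$ implies depth at least $cC_2\delta a_{d-1}\ge C_1\tau$ in ours. For small $\delta_d$ we have $\delta'\le\delta_{d-1}$ and $M'\ge10$. Finally, $a_1'=O(\eps)$ because $r\ge s$. We fix $\eps$ so small that this gives $a_1'\le a_0(d-1,\delta',\theta')$.

We obtain a dissection of $L$ into pieces $L'$ of integer $\mu'$-mass. Since $2/M'=O(\delta)$, each $L'$ is $O(\delta)$-close to a box $B'\subseteq H$ of size exactly $(b_1,\ldots,b_{d-1})$. By Lemma~\ref{lem:prism}(b), $B'$ has inradius at least $ca_{d-1}$ and diameter $O(a_1)$.

\emph{Step 3. Slicing the columns.} The column $X=\{y+u\nu\in K\cap S\mid y\in L'\}$ is convex and has integer mass. Let $T_0\asymp\tau$ be the value of $T$ at the centre of $B'$. On $L'$ we have
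\[
T-T_0=O(\tau a_1/r)=O(\tau\eps)=O(\gamma).
\]
For large $C$, the points of $(1-C\delta)B'$ have depth at least $C_1\delta a_{d-1}\ge C_1\tau$ in $L'$. Hence Lemma~\ref{lem:prism} gives
\begin{equation}\label{eq:column}
(1-C\delta)B'+[C\gamma,T_0-C\gamma]\nu\ \subseteq\ X\ \subseteq\ (1+C\delta)B'+[0,T_0+C\gamma]\nu,
\end{equation}
and the density bound holds on the left-hand set.

Divide $[0,T_0]$ into $\lfloor T_0/a_d\rfloor$ equal intervals. They have length $a_d(1+O(\delta))$. Cut $X$ by the hyperplanes $u=\text{const}$ through the inner division points. Raising such a cut by $2a_d/M$ sweeps a part of the left-hand set of \eqref{eq:column} of true volume at least $b_1\cdots b_d/M$, and hence of mass at least $1$. So we can raise each cut by at most $2a_d/M$ in such a way that all pieces have integer mass.

By \eqref{eq:column} and $\gamma=\delta a_d$, each piece is $O(\delta)$-close to a set $B'+I\nu$, where $I$ is an interval whose length differs from $a_d$ by at most $2a_d/M$. This set is a box satisfying (i), because $\nu$ is a true normal of $H$ of true length $\sigma_d$. Claim (ii) follows from Lemma~\ref{lem:prism}(a).
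\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boxes}]
Apply Proposition~\ref{prop:boxes} with a small $\delta$, with $\theta=\delta^2$, $a_k=a_0\delta^{2(k-1)}$ and $M=1/\delta$, and with a suitable large multiple of Lebesgue measure. All pieces are $O(\delta)$-close to boxes of size $(b_1,\ldots,b_d)$. Their number is $O(1/(a_1\cdots a_d))$, which is bounded in terms of $d$ and $\delta$.
\end{proof}

\section{Fair partitions of nearly rectangular bodies}\label{sec:fair}

From now on all metric notions are the true ones. The edge lengths of our boxes decrease rapidly. Inside such boxes the intrinsic volumes behave like much simpler functionals. For a compact convex set $A$, let $\varphi_k(A)$ be the $k$-dimensional volume of its projection onto the first $k$ coordinates. In particular, $\varphi_d$ is the volume. Put $Q=[0,1]^d$ and $D_b=\operatorname{diag}(b_1,\ldots,b_d)$.

\begin{lem}\label{lem:limit}
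Let $1\le k<d$. As $\max_ib_{i+1}/b_i\to0$,
\[
\frac{V_k(D_bA)}{b_1\cdots b_k}\to\varphi_k(A)
\]
uniformly over all non-empty compact convex sets $A\subseteq Q$.
\end{lem}

\begin{proof}
Kubota's formula says that $V_k(A)=\int\vol_k(RA)\,dR$, where $dR$ is a suitably normalized invariant measure on the $k\times d$ matrices with orthonormal rows. Write $R=(R_1\mid R_2)$ and $D_b=\operatorname{diag}(D_1,D_2)$ with $k\times k$ blocks $R_1$ and $D_1$. Applying the formula to a $k$-dimensional unit cube gives $\int|\det R_1|\,dR=1$.

For almost every $R$ the block $R_1$ is invertible, and
\[
RD_b=R_1D_1\big(I\mid D_1^{-1}R_1^{-1}R_2D_2\big).
\]
The last block tends to zero. Volume is uniformly continuous on the compact convex subsets of a bounded set. Hence $\vol_k(RD_bA)/(b_1\cdots b_k)\to|\det R_1|\,\varphi_k(A)$, uniformly in $A$. The volume of the zonotope $RD_bQ$ is the sum of the absolute values of the $k\times k$ minors of $RD_b$, so the quotient is at most $\binom dk$. Dominated convergence completes the proof.
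\end{proof}

We now construct dissections of $Q$ in which the values $\varphi_k$ of all pieces can be prescribed independently, subject only to the total volume. This freedom will absorb all errors. Parts (ii) and (iii) of the next lemma are needed only for Theorem~\ref{thm:space}. The \emph{offset} of a convex body is the distance between the first coordinate of its centroid and the midpoint of its projection onto the first axis.

\begin{lem}\label{lem:model}
There are numbers $v_1,\ldots,v_{d-1}>0$ and $m_0$, depending only on $d\ge2$, such that the following holds for every $m\ge m_0$. Put $v_d=1/m$ and $U=\{u\in\R^{m\times d}\mid\sum_ju_{jd}=0\}$. For all $u$ in a neighbourhood of $0$ in $U$ there is a dissection of $Q$ into convex polytopes $Q_1(u),\ldots,Q_m(u)$, depending continuously on $u$, with these properties.
\begin{itemize}
\item[(i)] $\varphi_k(Q_j(u))=v_k+u_{jk}$ for all $j$ and $k$.
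\item[(ii)] Let $d\ge3$. For each $j$ there is an open segment that lies in the interior of $Q_j(u)$ for all $u$ and joins relative interior points of the facets $x_2=0$ and $x_2=1$ of $Q$.
\item[(iii)] If $10$ divides $m$, then the offsets of $Q_1(0),\ldots,Q_m(0)$ are pairwise distinct.
\end{itemize}
\end{lem}

\begin{proof}
We write points as $(x,y,z)$, where $x$ is the first coordinate, $z$ is the last one, and $y=(y_2,\ldots,y_{d-1})$. For $d=2$ there is no $y$. We shall build layers over the base $[-1,1]\times Y$, $Y=[-\frac12,\frac12]^{d-2}$, and stack them in the $z$-direction.

For an affine function $w$ on $Y$ put
\[
w^{[k]}=w(0)+\tfrac12\sum_{k<l<d}|\partial_lw|,\qquad1\le k<d.
\]
Suppose that the projection of a convex body $A$ along the $z$-axis is $\{y\in Y,\ \alpha(y)\le x\le\beta(y)\}$, where $\alpha<\beta$ are affine. Maximizing $\beta$ and $-\alpha$ over $y_{k+1},\ldots,y_{d-1}$ and integrating over $y_2,\ldots,y_k$ gives $\varphi_k(A)=\beta^{[k]}+(-\alpha)^{[k]}$. Thus
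\begin{equation}\label{eq:shadow}
\varphi_k(A)=(\beta-\alpha)^{[k]}\quad(k<d),\qquad\text{provided that }\partial_l\alpha\cdot\partial_l\beta\le0\text{ for all }l.
\end{equation}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[xscale=3,yscale=2.1]
\draw (-1,-1) rectangle (1,1);
\draw (-.52,0)--(-.04,.77)--(.52,0)--(.04,-.77)--cycle
 (-1,0)--(-.52,0) (.52,0)--(1,0) (-.04,.77)--(.04,1) (.04,-.77)--(-.04,-1);
\draw (-.65,.55) node {$A_1$} (.65,.55) node {$A_2$}
 (-.65,-.55) node {$A_3$} (.65,-.55) node {$A_4$} (0,0) node {$A_5$}
 (.04,1) node[above] {\small $\beta_1$} (-.04,.79) node[left] {\small $\alpha_2$}
 (.04,-.79) node[right] {\small $\beta_3$} (-.04,-1) node[below] {\small $\alpha_4$}
 (-.5,0) node[right] {\small $\alpha_5$} (.5,0) node[left] {\small $\beta_5$};
\draw (1.3,-.4) rectangle (3.3,.4) (2.26,-.4)--(2.34,.4);
\draw (2.26,-.4) node[below] {\small $\alpha_2$} (2.34,.4) node[above] {\small $\beta_1$};
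\end{tikzpicture}
\end{center}
\caption{Sections $y=\text{const}$ of a layer with five cells and of a layer with two cells. The Greek letters are the $x$-coordinates of the vertices next to them.\label{fig:layers}}
\end{figure}

\emph{Step 1. A layer with five cells.} Let $\eps>0$ be small and put $\omega(y)=y_2+\ldots+y_{d-1}$. The layer depends on five affine functions $w_1,\ldots,w_5$ on $Y$, its \emph{widths}. They are taken sufficiently close, in terms of $\eps$, to the \emph{standard widths}
\[
w_1=w_4=w_5=1+\eps+\eps\omega,\qquad w_2=w_3=1+\eps-\eps\omega.
\]
The layer also depends on eight real parameters close to
\begin{equation}\label{eq:base}
\lambda=\tfrac85,\qquad h_+=h_-=\tfrac15,\qquad s=\kappa_+=\kappa_-=\vartheta_1=\vartheta_2=0.
\end{equation}
Define affine functions by
\begin{gather*}
\beta_1=w_1-1,\qquad\alpha_2=1-w_2,\qquad\beta_3=w_3-1,\qquad\alpha_4=1-w_4,\\
\alpha_5=\tfrac12\big(\alpha_2+\beta_3-(1-s)w_5\big),\qquad\beta_5=\tfrac12\big(\alpha_2+\beta_3+(1+s)w_5\big),\\
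e=\tfrac\lambda2\big((1+s)(x-\alpha_5)+(1-s)(\beta_5-x)\big).
\end{gather*}
The layer is the region over $[-1,1]\times Y$ between the floor $z=F_-$ and the roof $z=F_+$, where
\[
F_+=e+h_+\frac{\beta_1-\alpha_2}{2\eps}+\kappa_+(x-\beta_1),\qquad
F_-=-e-h_-\frac{\beta_3-\alpha_4}{2\eps}+\kappa_-(x-\alpha_4).
\]
Its central cell $A_5$ is given by
\[
-e+\lambda|x-\beta_3|\le z\le e-\lambda|x-\alpha_2|.
\]
Since $(1+s)\alpha_5+(1-s)\beta_5=\alpha_2+\beta_3$, these two bounds differ by $2\lambda(1+s)(x-\alpha_5)$ for $x\le\min\{\alpha_2,\beta_3\}$, and by $2\lambda(1-s)(\beta_5-x)$ for $x\ge\max\{\alpha_2,\beta_3\}$. So every section $y=\text{const}$ of $A_5$ is a quadrangle with left, right, upper and lower vertices at $x=\alpha_5,\beta_5,\alpha_2,\beta_3$. From these four vertices, in this order, we draw walls to the boundary of the layer along the hyperplanes
\begin{align*}
z&=\tfrac\lambda2(\beta_3-\alpha_2)+\vartheta_1(x-\alpha_5),&
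z&=\tfrac\lambda2(\alpha_2-\beta_3)+\vartheta_2(x-\beta_5),\\
2\eps(z-e)&=h_+(x-\alpha_2),&
2\eps(z+e)&=h_-(x-\beta_3).
\end{align*}
The third wall meets the roof at $x=\beta_1>\alpha_2$. The fourth meets the floor at $x=\alpha_4<\beta_3$. We obtain the cells $A_1,\ldots,A_4$ of Figure~\ref{fig:layers}.

For the standard widths both fractions in $F_\pm$ equal $1$. The vertices of the sections, and hence the volumes $|A_j|$, are then polynomials in $\eps$ and the parameters, and they make sense for $\eps=0$. For $\eps=0$ and the values \eqref{eq:base}, each section is the square $[-1,1]^2$, dissected into the rhombus with vertices $(\pm\frac12,0)$, $(0,\pm\frac45)$ and four congruent pentagons. All five have area $\frac45$, and all their angles are less than $\pi$. So for small $\eps$ and nearby data every section is a dissection of the same kind into convex polygons. As all walls lie in hyperplanes, the $A_j$ are convex polytopes.

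For fixed $y$, the $x$-ranges of the five cells are
\[
[-1,\beta_1],\quad[\alpha_2,1],\quad[-1,\beta_3],\quad[\alpha_4,1],\quad[\alpha_5,\beta_5].
\]
Near the standard widths we have $\partial_l\alpha_5<0<\partial_l\beta_5$. So \eqref{eq:shadow} gives $\varphi_k(A_j)=w_j^{[k]}$ for all $j$ and all $k<d$. For the standard widths this equals
\[
\bar v_k=1+\eps+\tfrac\eps2(d-1-k)
\]
for every $j$. The partial derivatives of the standard widths are non-zero. Near these widths the map $w_j\mapsto(w_j^{[1]},\ldots,w_j^{[d-1]})$ is therefore linear, and it is invertible because it is triangular. Hence all values $\varphi_k(A_j)$, $k<d$, can be prescribed near $\bar v_k$ by a choice of the widths alone.

\emph{Step 2. The volumes.} We replace $\kappa_+,\kappa_-$ by the equivalent parameters
\[
\xi=2\lambda s+\kappa_+-\kappa_-,\qquad\zeta=\lambda(1-s^2)-\kappa_+-\kappa_-,
\]
which equal $0$ and $\frac85$ at \eqref{eq:base}. For the standard widths $2e=2\lambda sx+\lambda(1-s^2)w_5$, so the thickness of the layer is
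\begin{equation}\label{eq:thick}
F_+-F_-=\xi x+\eps\zeta(1+\omega)+t,\qquad\text{where }t=\lambda(1-s^2)+h_++h_-.
\end{equation}
For $\eps=0$ the sections of $A_5$ are kites, and
\begin{equation}\label{eq:areas}
\begin{gathered}
|A_5|=\tfrac\lambda2(1-s^2),\\
|A_1|+|A_3|=t-\tfrac\xi2-\tfrac{1-s}2|A_5|,\qquad|A_2|+|A_4|=t+\tfrac\xi2-\tfrac{1+s}2|A_5|.
\end{gathered}
\end{equation}
At \eqref{eq:base} these three functions have a non-singular Jacobian with respect to $(\lambda,s,h_+)$. Indeed, to first order $|A_5|$ determines $\lambda$, the difference of the other two determines $s$, and then their sum determines $h_+$. The parameter $\vartheta_1$ moves volume between $A_1$ and $A_3$ at a non-zero rate and changes no other volume. The parameter $\vartheta_2$ does the same for $A_2$ and $A_4$. So the Jacobian of $(|A_1|,\ldots,|A_5|)$ with respect to $(\lambda,s,h_+,\vartheta_1,\vartheta_2)$ is non-singular.

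By the implicit function theorem, the equations $|A_j|=\frac45$ determine these five parameters as analytic functions of $\eps$ near $0$ and of $(\xi,\zeta,h_-)$ in a small open cube $\Omega$ centred at $(0,\frac85,\frac15)$. The Jacobian stays non-singular. Now fix a small $\eps>0$ and apply the implicit function theorem again, with the widths and the volumes as further variables. Near any point of $\Omega$ we obtain a layer that depends analytically on $(\xi,\zeta,h_-)$ and on prescribed values of all $\varphi_k(A_j)$ near $\bar v_k$, where $\bar v_d=\frac45$.

\emph{Step 3. A layer with two cells.} With $\beta_1$ and $\alpha_2$ as above, cut the region
\[
0\le z\le h\,\frac{\beta_1-\alpha_2}{2\eps}+\kappa(x-\beta_1)
\]
over $[-1,1]\times Y$ by the hyperplane $2\eps z=h(x-\alpha_2)$. The two cells have the values $\varphi_k=w_1^{[k]}$ and $\varphi_k=w_2^{[k]}$ for $k<d$. For the standard widths and $(h,\kappa)=(\frac45,0)$, the layer has constant thickness and both volumes are $\frac45$. For $\eps=0$ the volumes are $h\mp\frac\kappa2$. So their Jacobian with respect to $(h,\kappa)$ is non-singular for small $\eps$. Again all values $\varphi_k$ of both cells can be prescribed near $\bar v_k$.

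\emph{Step 4. Stacking.} Every large $m$ can be written as $5N+2N'$ with $0\le N'\le4$. Take $N$ layers with five cells and $N'$ layers with two cells. Reflect the $i$th five-cell layer in the $y$-coordinates according to a sign vector $\chi_i\in\{\pm1\}^{d-2}$. Then apply maps $(x,y,z)\mapsto(x,y,z+f(x,y))$ with affine $f$, so that the first floor becomes $z=0$ and every other floor becomes the preceding roof. None of these maps changes any $\varphi_k$.

The stack is a box if the gradient of its total thickness vanishes. When all prescribed values equal $\bar v_k$, formula \eqref{eq:thick} shows that this gradient is
\begin{equation}\label{eq:gradient}
\Big(\sum_{i=1}^N\xi_i,\ \eps\sum_{i=1}^N\zeta_i\chi_i\Big)\in\R\times\R^{d-2}.
\end{equation}
Start with the centre of $\Omega$ for every five-cell layer. Choose a basis of $\R^{d-2}$ consisting of sign vectors, and assign these vectors and their negatives to $2(d-2)$ of the layers. Distribute the vectors $\pm(1,\ldots,1)$ as evenly as possible among the remaining $R=N-2(d-2)$ layers. If $R$ is odd, multiply the $\zeta_i$ of the larger group by $\frac{R-1}{R+1}$. For large $m$ the parameters stay in $\Omega$.

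Now \eqref{eq:gradient} vanishes, and it is a surjective linear function of the $\xi_i$ and $\zeta_i$. By the implicit function theorem, these parameters can be adjusted continuously so that the gradient remains zero when the prescribed values vary. If the prescribed volumes have sum $\frac45m$, the stack is $[-1,1]\times Y\times[0,\frac25m]$. Translating and rescaling the axes turns it into $Q$. This proves (i) with $v_k=\bar v_k/2$ for $k<d$. These numbers do not depend on $m$.

For (ii), join interior points of the two planar sections of $Q_j(0)$ that correspond to $y=(\pm\frac12,0,\ldots,0)$.

\emph{Step 5. Proof of (iii).} If $10$ divides $m$, then $N'=0$, $N$ is even and all $\zeta_i$ equal $\frac85$. Step~4 works equally well if we start with any pairs $(\xi_i,h_{-,i})$ near $(0,\frac15)$ such that $\sum\xi_i=0$. For $\zeta=\frac85$ and prescribed values $\bar v_k$, the squared offsets of $A_1,\ldots,A_5$ are analytic functions of $(\xi,h_-)$. We claim that these five functions are non-constant and pairwise different. Given the claim, and since $N\ge3$, each coincidence of two offsets in the stack confines the parameters to a nowhere dense subset of the hyperplane $\sum\xi_i=0$. This gives (iii).

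The claim is witnessed by finitely many strict inequalities, so it suffices to check it for $\eps=0$. Then \eqref{eq:areas} gives $\xi=\frac45s$ and $h_++h_-=\frac25$. The offset of $A_5$ is $|s|/6$. At $(\xi,h_-)=(0,\frac15)$ it is zero, whereas the other four offsets equal $\frac1{12}$. At this point, the height of $A_2$ over $x\in[0,1]$ has the derivatives
\[
\tfrac x2-2x\,\mathbf 1_{\{x<1/2\}}\qquad\text{and}\qquad-1+8\max\{x-\tfrac12,0\}
\]
with respect to $\xi$ and $h_-$. Both have integral zero and change sign exactly once. So both partial derivatives of the offset of $A_2$ are non-zero. The reflection $x\mapsto-x$ reverses $\xi$, and the reflection $z\mapsto-z$ reverses $h_--\frac15$. Hence the gradients of the offsets of $A_1,\ldots,A_4$ have four different sign patterns. This proves the claim.
\end{proof}

\begin{lem}\label{lem:exact}
For every $m\ge m_0$ there is $\delta>0$ with the following property. Let $P$ be a convex body that is $\delta$-close to a box $B$ of size $(b_1,\ldots,b_d)$, where $b_{k+1}\le\delta b_k$ for all $k<d$. Then $P$ can be dissected into convex bodies $P_1,\ldots,P_m$ of equal volume such that
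\[
V_k(P_j)=v_k\,b_1\cdots b_k\qquad\text{for all }j\text{ and all }k<d.
\]
\end{lem}

\begin{proof}
Let $\Lambda$ be the map $(1+\delta)D_b$ followed by an isometry, chosen so that $\Lambda(Q)=(1+\delta)B$. Fix a closed ball $U_0\subseteq U$ around $0$ on which Lemma~\ref{lem:model} holds. For $u\in U_0$ put $P_j(u)=P\cap\Lambda(Q_j(u))$.

The set $\Lambda^{-1}(P)\subseteq Q$ contains the concentric cube of edge length $\frac{1-\delta}{1+\delta}$, and the inradii of the $Q_j(u)$ are bounded below on $U_0$. So for small $\delta$ the $P_j(u)$ are convex bodies that dissect $P$ and depend continuously on $u$. As $\delta\to0$, the bodies $\Lambda^{-1}(P_j(u))$ tend to $Q_j(u)$ in the Hausdorff metric, uniformly in $u$ and $P$.

Define a continuous map $\Psi\colon U_0\to U$ by
\[
\Psi(u)_{jk}=\frac{V_k(P_j(u))}{b_1\cdots b_k}-v_k\quad(k<d),\qquad\Psi(u)_{jd}=\frac{V_d(P_j(u))}{V_d(P)}-\frac1m.
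\]
By Lemmas~\ref{lem:limit} and~\ref{lem:model}(i), $\Psi(u)-u\to0$ as $\delta\to0$, uniformly in $u$, $b$ and $P$. For small $\delta$ the map $u\mapsto u-\Psi(u)$ therefore sends $U_0$ into itself. By Brouwer's theorem it has a fixed point $u^*$. Then $\Psi(u^*)=0$, and the bodies $P_j=P_j(u^*)$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $M=\max\{10,2m_0\}$. Let $\delta>0$ be small in terms of $d$, as specified below, and let $\theta=\delta^2$. Give $K$ the uniform measure $\mu$ of total mass $n$. Let $|K|\asymp1$ be the volume of $K$ in normalized coordinates, and choose $a_k=a_1\delta^{2(k-1)}$ such that
\[
a_1\cdots a_d=M|K|/n.
\]
Then $\mu$ has normalized density $M/(a_1\cdots a_d)$. Moreover, $a_1\le a_0(d,\delta,\theta)$ as soon as $n$ exceeds a bound that depends only on $d$ and $\delta$.

Proposition~\ref{prop:boxes} dissects $K$ into bodies $P$ of integer mass $m_P$. Each of them is $O(\delta)$-close to a box of size $(b_1,\ldots,b_{d-1},b_P)$. Since $\sigma_1\ge\ldots\ge\sigma_d$, the ratios of consecutive edge lengths of this box are at most $2\delta^2$. Also
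\[
m_P=M\frac{b_P}{b_d}\big(1+O(\delta)\big)\in[M/2,2M].
\]
Only finitely many values of $m_P$ are possible, and all are at least $m_0$. We can therefore fix $\delta=\delta(d)$ so small that Lemma~\ref{lem:exact} applies to every $P$ with $m=m_P$.

Altogether we obtain $\sum_Pm_P=n$ convex pieces. Each has mass $1$, and hence volume $V_d(K)/n$. For $k<d$ its $k$th intrinsic volume is $v_kb_1\cdots b_k$, which depends neither on $b_P$ nor on $m_P$. Its diameter is $O(b_1)=O(a_1\sigma_1)=O(n^{-1/d}\diam K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
Fix a multiple $m\ge m_0$ of $10$. For a convex body $A$, let $J(A)$ be the largest distance from its centroid to one of its points, minus half its diameter. This is a congruence invariant. In the proof of Lemma~\ref{lem:exact} we have $u^*\to0$ as $\delta\to0$, so $J(P_j)/b_1$ tends to the offset of $Q_j(0)$. By Lemma~\ref{lem:model}(iii), the bodies $P_1,\ldots,P_m$ are pairwise incongruent if $\delta$ is small. Fix such a $\delta$ and put $b_k=\delta^k$.

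Consider the lattice tiling of $\R^d$ by translates of $D_bQ$. It splits into rows parallel to the $x_2$-axis. We tilt each wall between two neighbours in a row, by a very small rotation parallel to the $x_1x_2$-plane about the centre of the wall. Each box becomes a convex polytope $P$ that has the same volume and is $\delta$-close to the box. Dissecting every $P$ by Lemma~\ref{lem:exact} gives a fair tiling of $\R^d$ by convex polytopes. For small $\delta$, the images under $\Lambda$ of the segments from Lemma~\ref{lem:model}(ii) cross both tilted walls of $P$ in relative interior points. So every tile in $P$ has a facet in each of these two walls.

It remains to choose the rotations. Enumerate the boxes so that, at every stage, the listed boxes of each row are consecutive. Then every box has a wall that belongs to no earlier box. We tilt and dissect in this order. When a box is reached, only finitely many angles occur between pairs of facet normals of earlier tiles. We tilt a free wall so that the angle between the outer normals of the two walls of $P$ is none of these. Then no tile in $P$ is congruent to an earlier tile, and all tiles are pairwise incongruent.
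\end{proof}

\begin{rem}
The proofs use only three properties of $V_k$, $k<d$: continuity, invariance under isometries, and Lemma~\ref{lem:limit}. So $V_1$ may be replaced by the diameter, or by twice the circumradius, in Theorems~\ref{thm:main} and~\ref{thm:space}. Unlike the results of \cite{bz,kha}, they do not cover arbitrary continuous functionals.
\end{rem}

\begin{rem}
We have not computed a value of $n_0(d)$. For $d\ge3$, Question~\ref{q:body} remains open for the finitely many $n<n_0(d)$ that are not prime powers, the first case being $d=3$, $n=6$. We also do not know whether the tiles in Theorem~\ref{thm:space} can be simplices. In the plane this is excluded by \cite{kpt}.
\end{rem}

\end{document}
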